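\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\x}{{\mathbf{x}}}
\newcommand{\dblq}{/\!/}
\newcommand{\M}{\overline{M}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}

\begin{document}

\title{Log canonical models of $\M_{0,n}$ from matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that the log canonical models of $\M_{0,n}$
  for $K+\alpha\Delta$ are Hassett's spaces with equal weights and the
  symmetric quotient $(\bP^1)^n\dblq SL(2)$. Matchings of the marked
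  points produce base point free divisors on Hassett's spaces. Up to
  exceptional divisors, $K+\alpha\Delta$ is a positive combination of
  these, because the maximum of a line and a hyperbola is convex.
\end{abstract}

\maketitle

\section{Introduction}

The space $\M_{0,n}$ of stable $n$-pointed rational curves maps
birationally onto several smaller compactifications of $M_{0,n}$. For
each integer $1\le k<n/2$ there is Hassett's space
$H_k:=\M_{0,(1/k,\ldots,1/k)}$, in which up to $k$ marked points may
coincide. There is also the GIT quotient $(\bP^1)^n\dblq SL(2)$ for
the symmetric linearization. Simpson \cite{Simp} compared these spaces
with the log canonical models
\[
\M_{0,n}(\alpha):=\Proj\bigoplus_{m}
H^0\bigl(\M_{0,n},\,m(K+\alpha\Delta)\bigr),
\]
where $\Delta$ is the boundary and $m\ge0$ is sufficiently divisible.
Assuming the $S_n$-equivariant Fulton Conjecture, he obtained the
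following statement.

\begin{theorem}\label{main}
Let $n\ge4$, let $f=\lfloor n/2\rfloor$, and let $\alpha$ be a
rational number with $\frac{2}{n-1}<\alpha\le1$.
\begin{enumerate}
\item If $\frac{2}{k+2}<\alpha\le\frac{2}{k+1}$ for an integer
  $1\le k<n/2$, then $\M_{0,n}(\alpha)\cong H_k$.
\item If $\alpha\le\frac{2}{f+1}$, then
  $\M_{0,n}(\alpha)\cong(\bP^1)^n\dblq SL(2)$.
\end{enumerate}
\end{theorem}

The difficulty is to show that a certain divisor $A_\alpha$ is the
pullback of an ample class on $H_k$, and several unconditional proofs
are known. Alexeev and Swinarski \cite{AS} intersect GIT polarizations
with $F$-curves, and express $A_\alpha$ in terms of these
polarizations by solving a linear system for each parity of $n$.
Fedorchuk and Smyth \cite{FS} prove inequalities for one-parameter
families, and then use induction on the boundary and a perturbation
argument. Kiem and Moon \cite{KiM} combine the intersection numbers of
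\cite{AS} with a blowup construction of $H_k$. Moon \cite{Moon} treats
arbitrary weights, using Fedorchuk's positivity theorem for fibered
surfaces \cite{Fed10}, followed again by induction and perturbation.

The proof given here has two steps. In Section~\ref{sec:matchings} we
define divisors $Q_2,\ldots,Q_f$ and show that $Q_r$ is base point
free on $H_k$ for $r\ge k$. The sections are written down by placing
the marked points on a circle and pairing points at distance $r$. In
Section~\ref{sec:convex} we encode a symmetric divisor by a function
on $\{1,\ldots,f\}$, in such a way that its coordinates with respect
to the $Q_r$ are the changes of slope of the function. For $A_\alpha$
this function is the maximum of a line and a hyperbola, so the signs
of the coordinates can be read off. The theorem follows in
Section~\ref{sec:ample}. We compute no intersection number, use no
induction or numerical criterion for ampleness, and do not
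distinguish odd from even $n$. Section~\ref{sec:further}, which is not
needed for the theorem, relates the $Q_r$ to GIT and rederives the
intersection formula of \cite{AS}.

\textit{Remark.} The closest earlier work is \cite{AS}. Our $Q_r$ is
proportional to the divisor $V(\frac1{n-r},n)$ of that paper, and the
plan of placing $A_\alpha$ in the interior of the cone spanned by
these divisors is theirs. Our contribution is the way the two steps
are carried out. The summands of $Q_r$ also occur, up to scale, among
the nef classes $C_i$ of \cite{Fed10}. The use of cyclic orderings to
find boundary divisors that avoid a given point comes from Fedorchuk
\cite{Fed14}, and sections indexed by graphs are used by Moon and
Swinarski \cite{MS}. The divisor $A_\alpha$, the reduction to its
ampleness, and an unconditional proof of part~(2) are due to Simpson.
We reprove what we need of these.

\section{The matching divisors and their sections}\label{sec:matchings}

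\subsection{Notation and standard facts}
We work over $\mathbb C$, and write $t_+=\max\{t,0\}$. For
$I\subset\{1,\ldots,n\}$ with $2\le|I|\le n-2$, let
$\Delta_I=\Delta_{I^c}$ be the corresponding boundary divisor. For
$2\le j\le f$, let $B_j$ be the sum of the distinct divisors
$\Delta_I$ with $|I|=j$, so that $\Delta=\sum B_j$. Let $\psi_i$ be
the cotangent classes and $\psi=\sum\psi_i$.

The $\Delta_I$ generate $\Pic(\M_{0,n})$, one has $K=\psi-2\Delta$,
and for distinct $i,a,b$,
\begin{equation}\label{psi}
\psi_i=\sum_{i\in I,\ a,b\notin I}\Delta_I
\end{equation}
(see \cite{Keel,AC,KM}). Averaging \eqref{psi} over $a,b$ and summing
over $i$ gives
\begin{equation}\label{totalpsi}
(n-1)\psi=\sum_{j=2}^f j(n-j)B_j.
\end{equation}

From \cite[Theorem 2.1 and \S4]{Hass} we use the following. For
$1\le k<n/2$ the variety $H_k$ is smooth and projective. There is an
$S_n$-equivariant birational morphism $\rho_k:\M_{0,n}\to H_k$, which
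acts on a stable curve by collapsing to a point every tail with at
most $k$ markings. It contracts the divisors $B_j$ with $3\le j\le k$,
and it is an isomorphism for $k\le2$.

Call a maximal set of coincident markings of a curve $y\in H_k$ a
\emph{cluster}. A cluster has at most $k$ elements. By the description
of $\rho_k$, if $\Delta_I$ meets $\rho_k^{-1}(y)$, then either a node
of $y$ separates $I$ from $I^c$, or one of $I$, $I^c$ lies in a
cluster.

\subsection{The divisors $Q_r$}

\begin{definition}
For $2\le r\le f$ and $1\le i\le n$, set
\begin{align*}
Q_{i,r}&:=(r-1)\psi_i-\sum_{I\ni i}(r-|I|)_+\,\Delta_I,\\
Q_r&:=\sum_{i=1}^nQ_{i,r}=(r-1)\psi-\sum_{j=2}^f j\,(r-j)_+\,B_j.
\end{align*}
\end{definition}

\begin{lemma}\label{matching}
If $k<n/2$ and $k\le r$, then $Q_{i,r}$, and hence $Q_r$, is the
pullback of a base point free class on $H_k$.
\end{lemma}

\begin{proof}
Let $\mu$ be a \emph{matching}: a set of $r-1$ disjoint pairs of
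markings other than $i$. Let $\mu(I)$ be the number of pairs disjoint
from $I$. Applying \eqref{psi} once for each pair, we represent
$Q_{i,r}$ by the divisor
\[
Z_\mu:=\sum_{I\ni i}\bigl(\mu(I)-(r-|I|)_+\bigr)\Delta_I .
\]
It is effective, because $I\setminus\{i\}$ meets at most $|I|-1$
pairs.

Fix $y\in H_k$. We choose $\mu$ so that $Z_\mu$ misses the whole fiber
$\rho_k^{-1}(y)$. To the dual tree of $y$ attach a vertex for each
cluster, and to that vertex a leaf for each marking in the cluster.
Drawing this tree in the plane orders the markings cyclically, so that
every cluster and each side of every node is an arc. Label the
markings by $\Z/n$ in this order, with $i=0$, and take
\[
\mu=\bigl\{\{d-r,\ d\}\ :\ 1\le d\le r-1\bigr\}.
\]
Since $2r\le n$, these pairs are disjoint, and they cover
$\pm1,\ldots,\pm(r-1)$. An arc containing a pair has at least $r+1>k$
elements, so no cluster contains a pair.

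Suppose that $\Delta_I$ meets the fiber, where $0\in I$. There are
three possibilities.
\begin{enumerate}
\item[(a)] $I$ is one side of a node. Then $I=\{-p,\ldots,q\}$ with
  $p,q\ge0$ and $|I|=p+q+1$. A pair disjoint from $I$ has $q<d<r-p$,
  so $\mu(I)\le(r-|I|)_+$.
\item[(b)] $I$ lies in a cluster. This cluster is an arc through $0$
  with at most $r$ elements, so every element of $I\setminus\{0\}$
  belongs to a pair. No two belong to the same pair, so
  $\mu(I)=r-|I|$.
\item[(c)] $I^c$ lies in a cluster. Then $\mu(I)=0$.
\end{enumerate}
In each case $\Delta_I$ does not occur in $Z_\mu$.

Thus $L=\cO(Q_{i,r})$ has a global section with no zero on
$\rho_k^{-1}(y)$. By properness, this section trivializes $L$ over the
preimage of a neighborhood of $y$. Since $\rho_{k*}\cO=\cO$ and $y$
was arbitrary, $\rho_{k*}L$ is a globally generated line bundle whose
pullback is $L$.
\end{proof}

\section{Simpson's divisors come from convex functions}\label{sec:convex}

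\subsection{Symmetric divisors as functions}
For $\varphi:\{1,\ldots,f\}\to\Q$, put
\[
D(\varphi):=\varphi(1)\,\psi-\sum_{j=2}^f j\,\varphi(j)\,B_j
\ \in\ \Pic(\M_{0,n})\otimes\Q .
\]
The factor $j$ is inserted so that the linear map $D$ sends the
function $j\mapsto(r-j)_+$ to $Q_r$. By \eqref{totalpsi}, it sends
$j\mapsto n-j$ to $0$. Define
\begin{align*}
c_r(\varphi)&:=\varphi(r-1)-2\varphi(r)+\varphi(r+1)\qquad(2\le r<f),\\
c_f(\varphi)&:=\varphi(f-1)-\frac{n-f+1}{n-f}\,\varphi(f).
\end{align*}
These are the changes of slope of the polygonal line through the
points $(j,\varphi(j))$ and $(n,0)$.

\begin{lemma}\label{expansion}
$D(\varphi)=\sum_{r=2}^f c_r(\varphi)\,Q_r$.
\end{lemma}

\begin{proof}
For $1\le j\le f$ we have
\[
\varphi(j)=\frac{\varphi(f)}{n-f}\,(n-j)
+\sum_{r=2}^f c_r(\varphi)\,(r-j)_+,
\]
since the two sides agree at $f$ and $f-1$ and have the same second
differences. Now apply $D$.
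\end{proof}

\subsection{The line and the hyperbola}
Fix a rational $\alpha\in(\frac2{n-1},1]$, and let
\[
\ell(j)=1-\frac{\alpha(j-1)}{2},\qquad h(j)=\frac{2-\alpha}{j}.
\]
The two functions are compared by the identity
\begin{equation}\label{cross}
j\bigl(\ell(j)-h(j)\bigr)=(j-2)\Bigl(1-\frac{\alpha(j+1)}2\Bigr).
\end{equation}

\begin{definition}
Let $\varphi_\alpha(1)=\ell(1)=1$ and
$\varphi_\alpha(j)=\max\{\ell(j),h(j)\}$ for $2\le j\le f$. Set
$A_\alpha:=D(\varphi_\alpha)$.
\end{definition}

Since $K+\alpha\Delta=\psi-\sum j\,h(j)B_j$ and $\ell(2)=h(2)$, we have
\begin{equation}\label{fixed}
K+\alpha\Delta=A_\alpha+E_\alpha,\qquad
E_\alpha:=\sum_{j=3}^f j\bigl(\ell(j)-h(j)\bigr)_+B_j\ \ge\ 0.
\end{equation}

Because $H_1\cong H_2$ for $n\ge5$, we merge the first two intervals
of Theorem~\ref{main}(1), and consider integers $k$ such that
\begin{equation}\label{range}
2\le k<\frac n2,\qquad \alpha>\frac2{k+2},\qquad\text{and}\quad
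\alpha\le\frac2{k+1}\ \text{ if }k\ge3.
\end{equation}
By \eqref{cross}, we then have $\varphi_\alpha(j)=\ell(j)$ for
$j\le k$, and $\varphi_\alpha(j)=h(j)>\ell(j)$ for $j>k$. In
particular $E_\alpha$ is $\rho_k$-exceptional.

\begin{proposition}\label{convex}
Assume \eqref{range}. Then $c_r(\varphi_\alpha)=0$ for $r<k$, and
$c_r(\varphi_\alpha)>0$ for $k\le r\le f$.
\end{proposition}

\begin{proof}
Since $\ell$ is affine, $c_r=0$ for $r<k$, and
$c_k=h(k+1)-\ell(k+1)>0$ if $k<f$. Since $h$ is strictly convex,
$c_r\ge h(r-1)-2h(r)+h(r+1)>0$ for $k<r<f$.

The inequality $c_f>0$ says that $\varphi_\alpha(j)/(n-j)$ is larger
at $f-1$ than at $f$. At these two points $\varphi_\alpha$ equals
$\ell$ if $f=2$, and $\max\{\ell,h\}$ if $f\ge3$. So it is enough that
\[
\frac{\ell(j)}{n-j}=\frac\alpha2+\frac{\ell(n)}{n-j}
\qquad\text{and}\qquad
\frac{h(j)}{n-j}=\frac{2-\alpha}{j(n-j)}
\]
are strictly decreasing for $1\le j\le n/2$. This is clear for the
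second, and holds for the first because $\alpha>\frac2{n-1}$ means
$\ell(n)<0$.
\end{proof}

\subsection{Example: $n=9$}
The values of $\varphi_1$ are $1,\frac12,\frac13,\frac14$, and those
of $\varphi_{1/2}$ are $1,\frac34,\frac12,\frac38$. Hence
\[
A_1=\tfrac13Q_2+\tfrac1{12}Q_3+\tfrac1{30}Q_4,\qquad
A_{1/2}=\tfrac18Q_3+\tfrac1{20}Q_4 .
\]

\section{Ampleness and the log canonical models}\label{sec:ample}

\begin{proposition}\label{ample}
Assume \eqref{range}. Then $A_\alpha$ is the pullback of an ample
$\Q$-divisor on $H_k$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_k$. By Lemmas~\ref{matching} and \ref{expansion} and
Proposition~\ref{convex}, $A_\alpha$ is a pullback from $H_k$, so
$A_\alpha=\rho^*\rho_*A_\alpha$.

Let $G$ be the sum of the $S_n$-translates of an ample divisor on
$H_k$. Then $G$ is ample, and $\rho^*G=\sum e_jB_j$ for some $e_j$,
because the boundary divisors generate $\Pic(\M_{0,n})$. Define
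\[
\chi(j)=-\frac{e_2(j-1)}2\quad(j\le k),\qquad
\chi(j)=-\frac{e_j}{j}\quad(j>k).
\]
Then $D(\chi)-\rho^*G$ is a combination of the $B_j$ with
$3\le j\le k$, so $\rho_*D(\chi)=G$. Also $c_r(\chi)=0$ for $r<k$. By
Lemma~\ref{expansion} and Proposition~\ref{convex}, for small rational
$\epsilon>0$ the class $D(\varphi_\alpha-\epsilon\chi)$ is a positive
combination of $Q_k,\ldots,Q_f$. Its pushforward
$\rho_*A_\alpha-\epsilon G$ is therefore semiample, by
Lemma~\ref{matching}. So $\rho_*A_\alpha$ is the sum of an ample class
and a semiample class, and is ample.
\end{proof}

We turn to the GIT quotient $Y=(\bP^1)^n\dblq SL(2)$. It is normal and
projective, and a configuration is semistable when at most $n/2$ of
its points coincide. By Kapranov \cite{Kap} (see also
\cite[\S8]{Hass}), the inclusion of $M_{0,n}$ extends to a birational
morphism $\pi:\M_{0,n}\to Y$.

\begin{proposition}\label{git}
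The morphism $\pi$ contracts $B_j$ for $j\ge3$. If
$\frac2{n-1}<\alpha\le\frac2{f+1}$, then $A_\alpha$ is the pullback of
an ample $\Q$-Cartier divisor on $Y$.
\end{proposition}

\begin{proof}
Let $|I|=j\le f$. Near a general point of $\Delta_I$, blow down the
component carrying $I$ in the universal curve. The marked points
become
\begin{equation}\label{chart}
z_a=s\,v_a\quad(a\in I),\qquad z_b=v_b\quad(b\notin I),
\end{equation}
where $s$ is a local equation of $\Delta_I$, the functions $v_a$ take
distinct values, and the functions $v_b$ take distinct nonzero values.
These configurations are semistable also for $s=0$, so they compute
$\pi$ locally. At $s=0$ they have $n-j+1$ distinct points. Hence
$\dim\pi(\Delta_I)\le n-j-2$, which proves the first claim.

Let $[ab]$ denote the invariant bracket, given in coordinates by
$z_a-z_b$. A power of $\prod_{a<b}[ab]$ descends to a section of an
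ample line bundle on $Y$. The product has no zero on $M_{0,n}$, and by
\eqref{chart} it vanishes to order $\binom j2$ along $\Delta_I$. So
$\sum\binom j2B_j$ is the pullback of an ample class. If
$\alpha\le\frac2{f+1}$, then $\varphi_\alpha=\ell$ by \eqref{cross},
and \eqref{totalpsi} gives
\[
A_\alpha=D(\ell)
=\Bigl(\alpha-\frac2{n-1}\Bigr)\sum_{j=2}^f\binom j2B_j .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $n=4$, only part (1) with $k=1$ occurs, and $K+\alpha\Delta$ has
degree $3\alpha-2>0$ on $\M_{0,4}=\bP^1$. Let $n\ge5$. In part (1) we
may replace $k=1$ by $k=2$, so that \eqref{range} holds. Let
$g:\M_{0,n}\to X$ be $\rho_k$ in part (1) and $\pi$ in part (2). By
\eqref{fixed} and Propositions~\ref{ample} and \ref{git},
\[
K+\alpha\Delta=g^*L+E_\alpha,
\]
with $L$ ample and $E_\alpha$ effective and $g$-exceptional. Since $X$
is normal, $g_*\cO(mE_\alpha)=\cO_X$ for sufficiently divisible
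$m\ge0$. Therefore
$\M_{0,n}(\alpha)=\Proj\bigoplus_m H^0(X,mL)=X$.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{The classes of the GIT polarizations}
Let $\x\in\Q^n$ satisfy $0<x_a<1$ and $\sum x_a=2$, and write
$x_I=\sum_{a\in I}x_a$. A configuration is $\x$-semistable when every
set of coincident points has weight at most $1$, and Kapranov's
morphism $\M_{0,n}\to(\bP^1)^n\dblq_{\x}SL(2)$ exists as before. For
sufficiently divisible $m$, let $mL_{\x}$ be the pullback of the line
bundle to which $\cO(m\x)$ descends. The chart \eqref{chart} also
computes this class.

\begin{proposition}
Let $\tau(u)=\min\{u,2-u\}$. Summing over the boundary divisors,
\begin{equation}\label{class}
2L_{\x}=\sum\tau(x_I)\,\Delta_I-\sum_{a=1}^n x_a\psi_a .
\end{equation}
If $F$ is an $F$-curve whose four parts have weights
$u_1\ge u_2\ge u_3\ge u_4$, then
\[
L_{\x}\cdot F=\bigl(\min\{u_4,\,1-u_1\}\bigr)_+ .
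\]
\end{proposition}

\begin{proof}
Choose rational numbers $w_{ab}=w_{ba}$ with $\sum_{b\ne a}w_{ab}=x_a$,
which is possible for $n\ge3$. Then $\prod_{a<b}[ab]^{mw_{ab}}$ is an
invariant rational section of $\cO(m\x)$ with no zero or pole on
$M_{0,n}$. If $x_I\le1$, the configurations \eqref{chart} are
semistable, so its order along $\Delta_I$ is
\[
m\sum_{\{a,b\}\subset I}w_{ab}
=\frac m2\Bigl(x_I-\sum_{a\in I,\ b\notin I}w_{ab}\Bigr).
\]
Adding two instances of \eqref{psi} gives
$\psi_a+\psi_b=\sum_{I\ni a,\ I\not\ni b}\Delta_I$, and \eqref{class}
follows.

Recall from \cite[\S4]{KM} that $\Delta_I\cdot F$ is $1$ if $I$ is a
union of two parts, $-1$ if $I$ or $I^c$ is a part, and $0$ otherwise.
Similarly $\psi_a\cdot F$ is $1$ if $\{a\}$ is a part, and $0$
otherwise. Since $u_3+u_4\le u_2+u_4\le1$, we get
\[
2L_{\x}\cdot F=\sum_{t=1}^3\tau(u_t+u_4)-\sum_{t=1}^4\tau(u_t)
=\tau(u_1+u_4)-\tau(u_1)+u_4 .
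\]
This is $0$ if $u_1\ge1$, it is $2(1-u_1)$ if $u_1\le1\le u_1+u_4$,
and it is $2u_4$ if $u_1+u_4\le1$.
\end{proof}

The intersection formula is \cite[Lemma 2.2]{AS}, where the numbers
listed are those of our $2L_{\x}$. Our normalization agrees with
\cite[Lemma 2.6]{GG}.

\subsection{The $Q_{i,r}$ are GIT line bundles}
Take $x_i=\frac{n-2r+1}{n-r}$ and $x_a=\frac1{n-r}$ for $a\ne i$.
Given a matching $\mu$, multiply the brackets $[ab]$ for
$\{a,b\}\in\mu$ and the brackets $[ia]$ for the unmatched $a\ne i$.
The product is an invariant section of $\cO((n-r)\x)$. Let $I\ni i$.
There are $\mu(I)$ brackets inside $I^c$, and a comparison of degrees
shows that there are $\mu(I)+|I|-r$ inside $I$. The order along
$\Delta_I$ is the number of brackets inside a side of weight at most
$1$, which is $I^c$ if $|I|\ge r$ and $I$ otherwise. So the divisor of
the section is $Z_\mu$, and $Q_{i,r}=(n-r)L_{\x}$. In the notation and
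normalization of \cite{AS}, this gives
$Q_r=\frac{n-r}{2}\,V(\frac1{n-r},n)$.

\section*{Concluding remarks}

The proof of Theorem~\ref{main}(1) uses no invariant theory and works
over any algebraically closed field. It also applies to divisors other
than $A_\alpha$: for $2\le k<n/2$, the proof of
Proposition~\ref{ample} shows that $D(\varphi)$ is the pullback of an
ample class on $H_k$ whenever $c_r(\varphi)=0$ for $r<k$ and
$c_r(\varphi)>0$ for $r\ge k$. It does rely on the $S_n$-symmetry, so
it does not recover the results of \cite{Fed10,Moon} for unequal
weights.

\end{document}
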